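\documentclass[letterpaper, reqno, 11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Pairwise touching cylinders with higher-dimensional axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-cylinder is the set of points within a given distance of a $k$-dimensional affine subspace. Littlewood's problem, in its general form, asks how many unit $k$-cylinders in $\RR^d$ can mutually touch. For fixed $k$, a count of parameters predicts linear growth in $d$. We show that this prediction fails by arbitrarily large powers of $d$: there are families of size $\Omega_k(d^{\lfloor k/2\rfloor+1})$. We also replace Li's doubly exponential upper bound by a singly exponential one, and his tower-type bound for axes of codimension $c$ by $2^{O(c^4\log c)}$. Both upper bounds allow arbitrary radii. They rest on the observation that a complex cylinder cannot satisfy the equations of tangency with its own conjugate, except in a degenerate way.
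\end{abstract}

\section{Introduction}
Littlewood \cite[Problem 7]{Littlewood} asked whether seven infinite unit cylinders in $\RR^3$ can mutually touch, and he arrived at the number seven by counting parameters. This count turned out to be right. Boz\'oki, Lee, and R\'onyai \cite{BLR} found seven such cylinders. After a sequence of upper bounds by Bezdek \cite{Bezdek}, Koizumi \cite{Koizumi}, Dillon, Koizumi, and Luo \cite{DKL}, and H\"ofer \cite{Hoefer}, a computer-assisted proof that eight is impossible was given by Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS}. In $\RR^d$, there is a family of $2d-2$ unit cylinders \cite{DKL}, and Solymosi and Zahl \cite{SZ} proved the upper bounds $4d\cdot 7^{2d-3}$ for unit radii and $20(d+1)\cdot 7^{2d-2}$ for arbitrary radii.

Here we study the same question for axes of any dimension. For $0\leq k<d$, a \emph{$k$-cylinder} of radius $r>0$ in $\RR^d$ is the set of points at distance at most $r$ from a $k$-flat (an affine subspace of dimension $k$), called its axis. Two cylinders \emph{touch} if the distance between their axes is the sum of their radii. Let $N(k,d)$ be the largest number of mutually touching unit $k$-cylinders in $\RR^d$. After rescaling, this is the largest number of $k$-flats with all pairwise distances equal to one.

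Li \cite{Li1} proved that $N(k,d)$ is finite, and asked for its order of growth when $k$ is fixed \cite[Question 10.1]{Li1}. In \cite{Li2} he showed that
\[
N(k,d)\leq 2^{2^{3(k+1)(d-k)}}\qquad\text{and}\qquad N(c-1,2c-1)\geq 7^{\lfloor c/2\rfloor}.
\]
He also showed that $N(d-c,d)$ is bounded in terms of the codimension $c$ alone. His recursion gives a tower of exponentials whose height grows linearly with $c$.

A $k$-flat in $\RR^d$ has $(k+1)(d-k)$ degrees of freedom, and $n$ equidistant flats satisfy $\binom n2$ equations. Littlewood's reasoning therefore suggests that $n\leq 2(k+1)(d-k)+1$. Li's examples violate this when $k$ grows with $d$, but for fixed $k$ the constructions of \cite{DKL,Li2} have linear size. Our first theorem shows that for fixed $k$ the exponent of $d$ grows at least linearly with $k$. The other two bring both upper bounds down to a single exponential.

\begin{thm}\label{lowerThm}
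Let $0\leq k<d$ and let $h=\lfloor k/2\rfloor+1$. Then
\[
N(k,d)\geq \Big\lfloor \frac{d-k+1}{h}\Big\rfloor^{h}.
\]
\end{thm}

\begin{thm}\label{upperThm}
Let $C$ be a family of mutually touching $k$-cylinders in $\RR^d$, with arbitrary radii, and let $c=d-k$. Then
\[
|C|\leq (c+2)\big(2\min(k,c)+2\big)^{(k+1)c+1}.
\]
\end{thm}

\begin{thm}\label{codimThm}
Under the hypotheses of Theorem \ref{upperThm}, we also have $|C|\leq (2c+2)^{8c^4}$, whatever the value of $d$.
\end{thm}

For example, $\RR^d$ contains about $d^2/4$ equidistant planes and about $d^3/27$ equidistant $4$-flats. These results do not determine the order of growth of $N(k,d)$. In particular, for lines our only contribution is that Theorem \ref{upperThm} lowers the base $7$ in \cite{SZ} to $4$.

The construction behind Theorem \ref{lowerThm} develops the transverse product of Li \cite[Theorem 1.3]{Li2}, whose prototype is the example in \cite{DKL}. That product needs a factor whose flats have at least half the dimension of their ambient space. For fixed $k$, such a factor has bounded size. We build factors of unbounded size out of $2$-flats.

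For the upper bounds we use the restricted Zariski closure of Solymosi and Zahl, together with Li's idea of classifying pairs of axes by the dimension that their directions span. Both earlier arguments take place in real space. When $k>1$, Li has to cut the closure into connected analytic manifolds, and this is the source of his double exponential. We work over $\CC$ and compare each point of the closure with its conjugate. Irreducibility can then take the place of connectedness, and B\'ezout's theorem suffices for the count.

\section{Polynomial equations for touching $k$-cylinders}\label{equationsSection}
Fix $k$ and $d$, and put
\[
c=d-k,\qquad M=(k+1)c+1,\qquad D=2\min(k,c)+2.
\]
We write points of $\CC^M$ as $x=(A,b,r)$, where $A$ is a $c\times k$ matrix, $b\in\CC^c$, and $r=r(x)\in\CC$. Let $u_1(x),\ldots,u_k(x)\in\CC^d$ be the columns of the matrix $\binom{I_k}{A}$, and let $p(x)=(0,b)\in\CC^d$. A real point $x$ with $r(x)>0$ represents the cylinder of radius $r(x)$ around the flat
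\[
L_x=\{(t,At+b)\colon t\in\RR^k\}.
\]
After a generic rotation, every member of a given finite family of $k$-cylinders has this form.

For $x,y\in\CC^M$, let $\rho(x,y)$ be the dimension of the span of the $2k$ vectors
\begin{equation}\label{directions}
u_1(x),\ldots,u_k(x),\ u_1(y),\ldots,u_k(y).
\end{equation}
We always have $\rho(x,y)\geq k$, and for real $x,y$ equality means that $L_x$ and $L_y$ are translates of one another. In this case we call the cylinders \emph{parallel}.

Let $\Omega_j$ be the set of wedge products of $j$ of the vectors \eqref{directions}. We regard each $\omega\in\Omega_j$ as a polynomial map from $\CC^M\times\CC^M$ to $\bigwedge^j\CC^d$. For an element $v$ of an exterior power of $\CC^d$, let $q(v)$ be the sum of the squares of its coordinates in the standard basis. No complex conjugation is involved in $q$, and $q(v)=|v|^2$ when $v$ is real. For $\omega\in\Omega_j$, define
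\begin{equation}\label{defnG}
G_\omega(x,y)=q\Big(\omega(x,y)\wedge\big(p(x)-p(y)\big)\Big)-\big(r(x)+r(y)\big)^2\,q\big(\omega(x,y)\big).
\end{equation}
We will use the following three facts.
\begin{itemize}
\item We have $\rho(x,y)<j$ if and only if $\omega(x,y)=0$ for every $\omega\in\Omega_j$. Wherever $\omega$ vanishes, so does $G_\omega$.
\item If $x$ and $y$ represent touching cylinders and $\rho(x,y)\leq j$, then $G_\omega(x,y)=0$ for every $\omega\in\Omega_j$. Indeed, if $\omega(x,y)\neq0$, then its factors are a basis for the span of \eqref{directions}, and hence
\[
\dist(L_x,L_y)=\frac{|\omega(x,y)\wedge(p(x)-p(y))|}{|\omega(x,y)|}.
\]
\item The polynomial $G_\omega$ and the coordinates of $\omega$ have degree at most $D$ in $x$, and likewise in $y$. To see this, note that the coordinates of $\omega$ and of $\omega\wedge(p(x)-p(y))$ are minors of matrices whose entries have degree at most one in $x$. The entries that involve $x$ occupy at most $c$ rows, and at most $k$ or $k+1$ columns, respectively. These minors therefore have degree at most $\min(k,c)$ and $\min(k+1,c)$ in $x$.
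\end{itemize}

For real $x$ and $y$, the two terms of \eqref{defnG} can cancel. The next lemma says that for a conjugate pair they cannot.

\begin{lem}\label{conjugateLem}
Let $y\in\CC^M$ and $\omega\in\Omega_j$. Suppose that $\rho(y,\bar y)\leq j$ and $G_\omega(y,\bar y)=0$. Then
\[
\big(r(y)+r(\bar y)\big)\,\omega(y,\bar y)=0.
\]
\end{lem}
\begin{proof}
Assume that $\omega(y,\bar y)\neq0$. Then the vectors $u_i(y)$ and $u_i(\bar y)$ span a space of dimension exactly $j$. This space is invariant under conjugation, so it has a real orthonormal basis. Let $\omega_0$ be the wedge product of such a basis. Then $\omega(y,\bar y)=z\omega_0$ for some non-zero $z\in\CC$. Moreover, $p(y)-p(\bar y)=2\sqrt{-1}\,\eta$ for some $\eta\in\RR^d$. Substituting into \eqref{defnG} gives
\[
0=G_\omega(y,\bar y)=-4z^2\Big(|\omega_0\wedge\eta|^2+\big(\operatorname{Re} r(y)\big)^2\Big).
\]
Hence $\operatorname{Re} r(y)=0$.
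\end{proof}

\section{The restricted closure over the complex numbers}
For $X\subset\RR^M$, let $X^*\subset\CC^M$ be the common zero set of all polynomials of degree at most $D$ that vanish on $X$. If a polynomial vanishes on the real set $X$, then so does the polynomial with conjugate coefficients. Thus $X^*$ is invariant under conjugation. The following lemma and its proof are adapted from \cite[Lemma 3.1]{SZ}.

\begin{lem}\label{closureLem}
Let $H(x,y)$ be a polynomial of degree at most $D$ in each of $x$ and $y$. If $H$ vanishes on $X\times X$, then it vanishes on $X^*\times X^*$.
\end{lem}
\begin{proof}
For $x\in X$, the polynomial $H(x,\cdot)$ vanishes on $X$, and therefore on $X^*$. Consequently, for $y\in X^*$ the polynomial $H(\cdot,y)$ vanishes on $X$, and therefore on $X^*$.
\end{proof}

Lemma \ref{conjugateLem} concerns only conjugate pairs. To pass from these to arbitrary pairs we use a standard density statement. For $Y\subset\CC^M$, write $\overline Y=\{\bar y\colon y\in Y\}$.

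\begin{lem}\label{densityLem}
Let $Y\subset\CC^M$ be an irreducible variety, and let $H$ be a polynomial with $H(y,\bar y)=0$ for all $y\in Y$. Then $H$ vanishes on $Y\times\overline Y$.
\end{lem}
\begin{proof}
Let $m=\dim Y$. Choose a holomorphic parametrization $\gamma$ of a neighborhood of a smooth point of $Y$ by a ball about the origin of $\CC^m$. Then $\tilde\gamma(s)=\overline{\gamma(\bar s)}$ is a holomorphic parametrization of an open subset of $\overline Y$. The function
\[
(s,t)\mapsto H\big(\gamma(s+\sqrt{-1}\,t),\ \tilde\gamma(s-\sqrt{-1}\,t)\big)
\]
is holomorphic near the origin of $\CC^m\times\CC^m$, and it vanishes when $s$ and $t$ are real. It therefore vanishes identically near the origin. This means that $H$ vanishes on a non-empty Euclidean open subset of the irreducible variety $Y\times\overline Y$. Such a subset is Zariski dense.
\end{proof}

\begin{prop}\label{keyProp}
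Let $X\subset\RR^M$ represent a family of mutually touching $k$-cylinders that are not all parallel. Then there is no irreducible variety $Y\subset\CC^M$ with $X\subset Y\subset X^*$.
\end{prop}
\begin{proof}
Let $j$ be the maximum of $\rho$ on $X\times X$. Since the cylinders are not all parallel, $j>k$. Choose $x_0,x_1\in X$ and $\omega\in\Omega_j$ with $\omega(x_0,x_1)\neq0$.

Every element of $\Omega_{j+1}$ vanishes on $X\times X$. So does $G_\omega$: distinct members of $X$ touch, while on the diagonal $\rho=k<j$. By Lemma \ref{closureLem}, we have $\rho\leq j$ and $G_\omega=0$ on all of $X^*\times X^*$.

Suppose that $Y$ exists. For each $y\in Y$, both $y$ and $\bar y$ belong to $X^*$. By Lemma \ref{conjugateLem}, the polynomial map
\[
H(x,y)=\big(r(x)+r(y)\big)\,\omega(x,y)
\]
vanishes at $(y,\bar y)$. Applying Lemma \ref{densityLem} to each coordinate, we see that $H$ vanishes on $Y\times\overline Y$. As $x_1$ is real, $(x_0,x_1)\in Y\times\overline Y$. But $H(x_0,x_1)\neq0$, because the two radii are positive. This is a contradiction.
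\end{proof}

\section{Counting with B\'ezout's theorem}
We need B\'ezout's theorem in the following form. It follows from \cite[Theorem I.7.7]{Hartshorne} by taking projective closures.

\begin{thm}\label{bezoutThm}
Let $Y\subset\CC^M$ be an irreducible variety of dimension $m\geq1$, and let $f$ be a polynomial of degree at most $D$ that does not vanish identically on $Y$. Then the irreducible components of $Y\cap\{f=0\}$ have dimension $m-1$, and the sum of their degrees is at most $D\deg Y$.
\end{thm}

Proposition \ref{keyProp} allows us to keep cutting a variety until the cylinders that remain on it are parallel. At that point we use the classical bound for touching balls, whose proof we recall.

\begin{lem}\label{parallelLem}
At most $c+2$ parallel $k$-cylinders in $\RR^d$ can mutually touch.
\end{lem}
\begin{proof}
The cross-sections of $n$ such cylinders are mutually touching balls in $\RR^c$, say with centers $v_i$ and radii $r_i$. The $n\times n$ matrix with entries
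\[
\frac{(|v_i|^2-r_i^2)+(|v_j|^2-r_j^2)-2v_i\cdot v_j}{2r_ir_j}
\]
has rank at most $c+2$. Its diagonal entries are $-1$ and its other entries are $1$, so its eigenvalues are $n-2$ and $-2$. Thus it is invertible unless $n=2$.
\end{proof}

\begin{cor}\label{countingCor}
Let $X\subset\RR^M$ represent a finite family of mutually touching $k$-cylinders. For every irreducible variety $Y\subset\CC^M$,
\[
|X\cap Y|\leq (c+2)\,D^{\dim Y}\deg Y.
\]
\end{cor}
\begin{proof}
We use induction on $\dim Y$. If the cylinders in $X\cap Y$ are all parallel, then Lemma \ref{parallelLem} applies. This covers the case where $Y$ is a point. Otherwise, Proposition \ref{keyProp} shows that $Y\not\subset(X\cap Y)^*$. In other words, some polynomial $f$ of degree at most $D$ vanishes on $X\cap Y$ but not on $Y$. The components $Y_i$ of $Y\cap\{f=0\}$ cover $X\cap Y$, so by induction and Theorem \ref{bezoutThm},
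\[
|X\cap Y|\leq (c+2)\,D^{\dim Y-1}\sum_i\deg Y_i\leq(c+2)\,D^{\dim Y}\deg Y.\qedhere
\]
\end{proof}

\section{Equidistant lines with a common transversal}
We turn to the construction. Its basic ingredient is a large equidistant family whose members all pass through a space of bounded dimension.

\begin{lem}\label{transversalLem}
For every $m\geq1$ there are $m$ lines in $\RR\times\RR^m$ that have pairwise distances one and all meet the line $\RR\times\{0\}$.
\end{lem}
\begin{proof}
Let $R$ be large. For $1\leq i\leq m$, put $\beta_i=2R^i$ and $\alpha_i=\sqrt3R^i$. Let $\ell_i$ be the line through $(\beta_i,0)$ with direction $w_i=(\alpha_i,v_i)$, where the unit vectors $v_i\in\RR^m$ are still to be chosen.

Suppose that $i>j$ and that $g=v_i\cdot v_j$ lies in $(-1,1)$. Then
\[
\dist(\ell_i,\ell_j)^2=\frac{|w_i\wedge w_j\wedge(\beta_i-\beta_j,0)|^2}{|w_i\wedge w_j|^2}
=\frac{(\beta_i-\beta_j)^2(1-g^2)}{\alpha_i^2+\alpha_j^2-2g\alpha_i\alpha_j+1-g^2}.
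\]
Denote the right-hand side by $\Phi_{ij}(g)$. It is continuous on $(-1,1)$, and for fixed $g$ it tends to $\frac43(1-g^2)$ as $R\to\infty$. This limit is strictly decreasing on $(0,1)$ and equals one at $g=\frac12$.

Put $\varepsilon=1/(4m)$, and fix $R$ so large that
\[
\Phi_{ij}(\tfrac12-\varepsilon)>1>\Phi_{ij}(\tfrac12+\varepsilon)\qquad\text{for all }i>j.
\]
By the intermediate value theorem, there are numbers $g_{ij}$ with $|g_{ij}-\frac12|<\varepsilon$ and $\Phi_{ij}(g_{ij})=1$. Set $g_{ji}=g_{ij}$ and $g_{ii}=1$. For $t\in\RR^m$,
\[
\sum_{i,j}g_{ij}t_it_j\geq\frac12|t|^2+\frac12\Big(\sum_it_i\Big)^2-\varepsilon\Big(\sum_i|t_i|\Big)^2\geq\frac14|t|^2.
\]
Thus $(g_{ij})$ is the Gram matrix of $m$ unit vectors in $\RR^m$. We take these to be the $v_i$.
\end{proof}

We now thicken these lines to planes, and rotate them in a way that involves only two coordinates.

\begin{lem}\label{planesLem}
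For all $m,n\geq1$ there are $2$-flats $P_{a,i}\subset\RR^{m+2}$, indexed by $1\leq a\leq n$ and $1\leq i\leq m$, such that
\[
\dist(P_{a,i},P_{b,j})=\begin{cases}1&\text{if }a=b\text{ and }i\neq j,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
Let $\ell_1,\ldots,\ell_m\subset\RR\times\RR^m$ be the lines from Lemma \ref{transversalLem}, with $(\beta_i,0)\in\ell_i$. Choose orthonormal bases $(e_a,f_a)$ of $\RR^2$, for $1\leq a\leq n$, so that no two of the vectors $f_a$ are parallel. Define
\[
P_{a,i}=\{(se_a+tf_a,\ z)\colon (s,z)\in\ell_i,\ t\in\RR\}\subset\RR^2\times\RR^m.
\]
For fixed $a$, these flats are the images of the flats $\ell_i\times\RR$ under a single isometry, so their pairwise distances are one. Next, $P_{a,i}$ contains the line $(\beta_ie_a+\RR f_a)\times\{0\}$. If $a\neq b$, then the lines obtained in this way from $P_{a,i}$ and $P_{b,j}$ lie in $\RR^2\times\{0\}$ and are not parallel, so they meet.
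\end{proof}

\begin{prop}\label{productProp}
For $0\leq k<d$ and $m\geq1$, we have $N(k+2,\ d+m+2)\geq m\cdot N(k,d)$.
\end{prop}
\begin{proof}
Let $L_1,\ldots,L_n$ be $k$-flats in $\RR^d$ with pairwise distances one, and let $P_{a,i}$ be as in Lemma \ref{planesLem}. The products $L_a\times P_{a,i}$ are $(k+2)$-flats in $\RR^{d+m+2}$, and
\[
\dist(L_a\times P_{a,i},\ L_b\times P_{b,j})^2=\dist(L_a,L_b)^2+\dist(P_{a,i},P_{b,j})^2.
\]
The right-hand side is $1+0$ if $a\neq b$, and it is $0+1$ if $a=b$ and $i\neq j$.
\end{proof}

\section{Lower and upper bounds for touching $k$-cylinders}
We can now prove the three theorems from the introduction. For the upper bounds it is enough to consider finite families.

\begin{proof}[Proof of Theorem \ref{lowerThm}]
Let $m=\lfloor(d-k+1)/h\rfloor$. We may assume that $m\geq2$. The vertices of a regular simplex show that $N(0,m-1)\geq m$. Applying Proposition \ref{productProp} a total of $h-1$ times, we obtain $m^h$ flats of dimension $2h-2$ with pairwise distances one, in a space of dimension
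\[
(m-1)+(h-1)(m+2)=hm+(2h-2)-1.
\]
If $k$ is even, then $2h-2=k$. If $k$ is odd, then $2h-2=k-1$, and we take the product of each flat with $\RR$. In both cases we have $m^h$ equidistant $k$-flats in a space of dimension $hm+k-1\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperThm}]
Rotate the family so that it is represented by a set $X\subset\RR^M$, as in Section \ref{equationsSection}. Corollary \ref{countingCor} with $Y=\CC^M$ gives $|C|\leq(c+2)D^M$.
\end{proof}

As in \cite{Li2}, we treat fixed codimension by projecting onto a subspace that contains the common normals of the axes. Li preserves every distance in the family. We preserve only the distances within a subfamily, which lets us keep the dimension of the subspace at most $c^2$.

\begin{proof}[Proof of Theorem \ref{codimThm}]
For $x\in C$, let $L_x$ be its axis, let $p_x$ be a point of $L_x$, and let $V_x$ be the $c$-dimensional space of vectors orthogonal to $L_x$. The distance between $L_x$ and $L_y$ is the length of the orthogonal projection of $p_x-p_y$ onto $V_x\cap V_y$.

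Let $E\subset\RR^d$ be a linear subspace of dimension at most $c^2$. Define a graph $\Gamma_E$ on $C$ by joining distinct $x$ and $y$ when $V_x\cap V_y\not\subset E$. We claim that every independent set of $\Gamma_E$ has size at most
\[
B=(c+1)(2c+2)^{c^3+2}.
\]
To prove this, let $\pi$ be the orthogonal projection onto $E$. The space of vectors in $E$ orthogonal to the flat $\pi(L_x)$ is $V_x\cap E$. If $x$ and $y$ are distinct and not adjacent, then $(V_x\cap E)\cap(V_y\cap E)=V_x\cap V_y$, and so
\[
\dist\big(\pi(L_x),\pi(L_y)\big)=\dist(L_x,L_y).
\]
Keeping the same radii, we see that an independent set projects to a family of mutually touching cylinders in $E$. Sort these by the codimension $j\in\{0,\ldots,c\}$ of their axes in $E$. There is at most one with $j=0$, since the distances are positive. For each $j\geq1$, Theorem \ref{upperThm} shows that there are at most
\[
(j+2)(2j+2)^{j\dim E+1}\leq(2c+2)^{c^3+2}.
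\]
This proves the claim.

Next we construct sets $C=C_0\supset C_1\supset\cdots\supset C_c$ and subspaces $\{0\}=E_0\subset E_1\subset\cdots\subset E_c$ such that
\begin{equation}\label{invariant}
\dim E_t\leq tc,\qquad \dim(V_x\cap E_t)\geq t\ \text{ for all }x\in C_t,
\end{equation}
and such that for $t<c$,
\begin{equation}\label{recursion}
|C_t|\leq B\,(1+|C_{t+1}|).
\end{equation}
Suppose that $C_t$ and $E_t$ have been chosen, with $t<c$. If $C_t$ is empty, put $C_{t+1}=C_t$ and $E_{t+1}=E_t$. Otherwise, let $y$ be a vertex of largest degree in the subgraph of $\Gamma_{E_t}$ induced on $C_t$. Let $C_{t+1}$ be the set of its neighbors in $C_t$, and let $E_{t+1}=E_t+V_y$.

For each $x\in C_{t+1}$, the space $V_x\cap V_y$ contains a vector outside $E_t$. Hence $V_x\cap E_{t+1}$ is strictly larger than $V_x\cap E_t$, which gives \eqref{invariant} for $t+1$. A maximal independent subset of $C_t$ has at most $B$ elements, and every other vertex of $C_t$ is adjacent to one of them. This gives \eqref{recursion}.

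By \eqref{invariant}, we have $V_x\subset E_c$ for every $x\in C_c$. Thus $C_c$ is independent in $\Gamma_{E_c}$, and $|C_c|\leq B$. Iterating \eqref{recursion}, we conclude that
\[
|C|\leq(2B)^{c+1}=(2c+2)^{(c^3+3)(c+1)}\leq(2c+2)^{8c^4}.\qedhere
\]
\end{proof}

\end{document}
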